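# Root-n and efficient tests in fixed effects models with zero information

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper studies tests on the common parameter of a short panel whose individual effects have an unrestricted distribution. In models such as the fixed effects probit the efficient information is zero. I construct a test which is valid uniformly over all distributions of the effects, yet attains the one-sided local power envelope when the effects take few values. In binary choice with $T$ periods and $J$ such values, the envelope is non-trivial for every smooth link if and only if $T\ge 2J$. In that case there is also a confidence set with finite sample coverage in the unrestricted model whose radius is of order $n^{-1/2}$.

## 1 Introduction

The appeal of a fixed effects model is that it assumes nothing about the distribution of unobserved heterogeneity. In short nonlinear panels this generality is costly. Chamberlain (2010) showed that the two-period binary choice model has zero information unless its errors are logistic, and that with bounded regressors identification can fail as well. A common response is to assume that there are finitely many types of individual (Heckman and Singer, 1984). This restores the parametric rate, but the resulting tests need not be valid if the assumption is false.

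Must one choose between validity and the parametric rate? More precisely, is there a test which controls size for *every* distribution of the effects and has power against $n^{-1/2}$-alternatives when there happen to be few types? If so, how much power is available? To my knowledge these questions have been open for the probit, and for every other link which admits no moment equality free of the effects.

I answer both. The proposed test uses a function of the data whose conditional mean under the null is non-positive at every value of the effect. This makes it valid whatever the distribution of the effects. The function is also chosen so that its conditional mean nearly vanishes at the estimated types. A smooth non-positive function is flat at its zeros, so errors in the estimated types matter only to second order. The orthogonality required of a C($\alpha$) statistic (Neyman, 1959) thus follows from the inequality itself. With the best such function, the test attains the power bound for all valid tests.

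In binary choice panels I find the exact number of periods needed. If there are $J\le T/2$ types, the bound is non-trivial for every smooth link, and it is attained without knowledge of $J$, of the types, or of how their probabilities depend on the regressors. If $J>T/2$, there is a link for which no valid test has local power. I also give a confidence set whose expected radius is of order $n^{-1/2}$ plus the within-type mean squared variation of the effects.

Earlier work falls into three groups. The first concerns nonlinear panels with unrestricted effects. Moment equalities exist for special links (Andersen, 1970; Davezies, D'Haultfœuille and Mugnier, 2023) and can be sought by functional differencing (Bonhomme, 2012). Bonhomme, Jochmans and Weidner (2026) review these and the approximate versions used in long panels. For general links and fixed $T$, the available methods converge slowly (Manski, 1987) or target an identified set (Honoré and Tamer, 2006; Chernozhukov et al., 2013).

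The second concerns power bounds when the nuisance scores form a cone. One-sided information in mixtures goes back to Lindsay (1983); see also van der Vaart (1989), Rieder (2000) and Kaido and Zhang (2019). Theorem 2 below is a bound of this known kind. What is added is its attainment by one feasible, uniformly valid test, and the conditions under which it is non-trivial.

The third concerns moment spaces. The use of non-negative polynomials to expose measures with few atoms is classical (Karlin and Studden, 1966; Lindsay, 1989). Davezies, D'Haultfœuille and Laage (2021) and Dobronyi, Gu and Kim (2021) exploit it in logit panels, and the threshold $T/2$ arises in the former for average effects. The argument here needs no polynomial structure in the link.

## 2 Uniformly valid testing

### 2.1 The setup

The data are $n$ i.i.d. copies of $W=(Y,X)$, where $Y$ takes values in a finite set $\mathcal Y$ and $X$ is Euclidean. Given $X=x$ and a latent effect $A=a\in\mathbb R^{d_a}$, the probability of $Y=y$ is a known function $f_\theta(y|x,a)$ of $\theta\in\mathbb R^{d_\theta}$. The joint law $G$ of $(X,A)$ is unrestricted, and $P_{\theta,G}$ denotes the law of $W$.

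The aim is to test $\mathrm H_0:\theta=\theta_0$ at level $\alpha\in(0,1/2)$ against departures in the direction of a unit vector $u$. For scalar $\theta$ these are the two one-sided problems.

Power is evaluated near a fixed $G_0$. Write $P_0=P_{\theta_0,G_0}$, let $S(x)$ be the support of $G_0(\cdot|x)$, and put
$$
p_0(y|x)=\int f_{\theta_0}(y|x,a)\,dG_0(a|x),\qquad d_0(y|x)=\int u'\nabla_\theta f_{\theta_0}(y|x,a)\,dG_0(a|x).
$$
Throughout, $P\psi=\int\psi\,dP$, $\mathbb P_n$ is the empirical measure, $\Phi$ is the standard normal distribution function and $z_\alpha=\Phi^{-1}(1-\alpha)$.

**Assumption 1 (Smoothness).** *Each $f_\theta(y|x,a)$ is measurable, and twice continuously differentiable in $(\theta,a)$ with uniformly bounded first and second derivatives. The function $p_0$ is bounded away from zero.*

The following model serves as a running example.

**Example 1 (Binary choice).** For $t=1,\dots,T$, let
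$$
Y_t=\mathbf 1\{X_t'\theta+A\ge\varepsilon_t\},
$$
where $A$ is scalar and the $\varepsilon_t$ are i.i.d. with known distribution function $F$, independently of $(X,A)$.

### 2.2 Moment inequalities and orthogonality

For $\psi\in\mathbb R^{\mathcal Y}$ write $\bar\psi(x,a)=\sum_y\psi(y)f_{\theta_0}(y|x,a)$, and define the closed convex cone
$$
\mathcal C(x)=\{\psi\in\mathbb R^{\mathcal Y}:\ \bar\psi(x,a)\le0\text{ for all }a\}.
$$
If a bounded function $\psi(y,x)$ satisfies $\psi(\cdot,x)\in\mathcal C(x)$ for every $x$, then $P_{\theta_0,G}\psi\le0$ for every $G$. Slack in this inequality costs power. The next lemma shows that the slack grows only quadratically away from a point at which the inequality binds.

**Lemma 1.** *Under Assumption 1 there is a constant $M$ such that, for all $x,a,a'$ and $\psi\in\mathcal C(x)$,*
$$
|\bar\psi(x,a')|\le2|\bar\psi(x,a)|+M|\psi|\,|a'-a|^2 .
$$

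### 2.3 A class of valid tests

Let $m<n$ satisfy $m/n\to0$, and put $N=n-m$. The first $m$ observations are used to estimate $S$, $p_0$ and $d_0$.

**Assumption 2 (Bounded estimators).** *The sets $\hat S(x)$ are closed and non-empty. There are constants $c_1>0$ and $C_1$ such that $\hat p\ge c_1$ and $|\hat d|\le C_1$ in every sample.*

Given a tolerance $\eta_n>0$, let $\hat\psi(\cdot,x)$ solve
$$
\max_{\psi\in\mathcal C(x)}\ \sum_y\big[2\psi(y)\hat d(y|x)-\psi(y)^2\hat p(y|x)\big]
\quad\text{subject to}\quad \bar\psi(x,s)\ge-\eta_n\ \text{ for } s\in\hat S(x).\tag{1}
$$
This programme is strictly concave and $\psi=0$ is feasible, so the solution exists and is unique.¹

Let $\hat\mu$ and $\hat\sigma^2$ be the sample mean and variance of $\hat\psi(W_i)$ over $i>m$. The test is
$$
\phi_n=\mathbf 1\big\{\sqrt N\,\hat\mu>z_\alpha(\hat\sigma+N^{-1/6})\big\}.\tag{2}
$$

**Theorem 1.** *Under Assumptions 1 and 2 there is a constant $C$ such that*
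$$
\sup_G P^n_{\theta_0,G}\,\phi_n\le\alpha+CN^{-1/6}.
$$

The supremum is over all $G$, discrete or not, and the estimators need not be consistent.

¹ The estimators and $\hat\psi$ are taken to be measurable. In Section 4 the constraints in (1) are continuous in $x$ and in the estimated types. The unique solution then has a Borel graph, and so is Borel.

## 3 Power optimality

Local alternatives may move $\theta$, reweight the effects and shift them. Let $b=(h,v)$ be a pair of bounded measurable functions of $(x,a)$, with values in $\mathbb R$ and $\mathbb R^{d_a}$ and with $G_0h=0$. Let $G_{n,b}$ be the law of $(X,A+v(X,A)/\sqrt n)$ when $(X,A)$ has law $(1+h/\sqrt n)G_0$. For $\tau\ge0$ put
$$
P_{n,\tau,b}=P_{\theta_0+\tau u/\sqrt n,\;G_{n,b}}.
$$

The score for $\tau$ is $\ell=d_0/p_0$. The moment inequalities which bind at $G_0$ form the cone
$$
\mathcal N(x)=\{\psi\in\mathcal C(x):\ \bar\psi(x,a)=0\text{ for all }a\in S(x)\}.
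$$
Let $\psi^*(\cdot,x)$ be the projection of $\ell(\cdot,x)$ onto $\mathcal N(x)$ in $L_2(p_0(\cdot|x))$. I call $\psi^*$ the *one-sided efficient score* and
$$
\mathcal I(u)=P_0(\psi^*)^2
$$
the *one-sided information*.

### 3.1 The power bound

**Theorem 2.** *Suppose that Assumption 1 holds and that tests $\varphi_n$ satisfy $\limsup_n\sup_GP^n_{\theta_0,G}\varphi_n\le\alpha$. Then, for every $\tau\ge0$ and $b$,*
$$
\limsup_{n\to\infty}P^n_{n,\tau,b}\,\varphi_n\le1-\Phi\big(z_\alpha-\tau\,\mathcal I(u)^{1/2}\big).\tag{3}
$$

### 3.2 Attaining the power bound

Let $\rho_n$ be the essential supremum over $x$ of the Hausdorff distance between $\hat S(x)$ and $S(x)$.

**Assumption 3 (Consistent estimation).** *The tolerance satisfies $\sqrt n\,\eta_n\to0$. Under $P_0$,*

*(i) $\rho_n^2/\eta_n\to0$ in probability;*

*(ii) $\int\big(|\hat p-p_0|+|\hat d-d_0|\big)(y|x)\,dG_0(x)\to0$ in probability for each $y$.*

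Only the support must be estimated at a rate, slightly faster than $n^{-1/4}$. Consistency suffices for the way in which the effects depend on $X$.

**Theorem 3.** *Suppose that Assumptions 1–3 hold and $\mathcal I(u)>0$. Then, for every $\tau\ge0$ and $b$,*
$$
\lim_{n\to\infty}P^n_{n,\tau,b}\,\phi_n=1-\Phi\big(z_\alpha-\tau\,\mathcal I(u)^{1/2}\big).
$$

### 3.3 Discussion of the power bound

The classical efficient score is orthogonal to the linear span of the nuisance scores. It is the projection of $\ell$ onto $\{\psi:\bar\psi(x,\cdot)\equiv0\}$, a subspace of $\mathcal N(x)$. Hence $\mathcal I(u)$ is at least the classical information in direction $u$.

It can be larger because mass can be added outside $S(x)$ but cannot be removed from there. The next section shows that it can be positive in every direction while the classical information is zero.

## 4 The binary choice panel

I now specialise to Example 1, with $T\ge2$. Fix a compact set $\Theta$ containing $\theta_0$ and a number $R\ge1$.

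**Assumption 4.** *$F$ is twice continuously differentiable, $F'>0$, and $F'$ and $F''$ are bounded. $X$ takes values in a known compact set.*

**Definition 1.** *$G_0$ has $J$ types if $A$ takes exactly $J$ values $a_1,\dots,a_J\in[-R,R]$, each $\pi_j(X)=G_0(A=a_j|X)$ is almost surely positive, and $E[(X_1-X_2)(X_1-X_2)']$ is non-singular.*

The functions $\pi_j$ are otherwise arbitrary. Together with Assumption 4, this definition implies Assumption 1. It plays no part in the validity of the procedures below, which allow unbounded effects.

### 4.1 When the information is positive

Put $e_t(\theta,s)=Y_t-F(X_t'\theta+s)$. For $J\le T/2$ and $s\in[-R,R]^J$, assign two periods to each candidate type:
$$
r_j=e_{2j-1}(\theta,s_j)\,e_{2j}(\theta,s_j),\qquad \chi_{\theta,s}=\prod_{j=1}^Jr_j .
$$
Under $\theta$, both factors of $r_j$ have a conditional mean with the sign of $A-s_j$. The conditional mean of $\chi_{\theta,s}$ is therefore non-negative, and vanishes only at $s_1,\dots,s_J$. It can be used to dominate the bias of a moment which is sensitive to $\theta$. For a constant $K$, define
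$$
\psi_{\theta,s,u}=u'(X_1-X_2)\left[\frac{e_1(\theta,s_1)}{F'(X_1'\theta+s_1)}-\frac{e_2(\theta,s_1)}{F'(X_2'\theta+s_1)}\right]\prod_{j=2}^Jr_j-K\chi_{\theta,s}.\tag{4}
$$

**Lemma 2.** *Suppose that Assumption 4 holds.*

*(i) There is a $K$ such that, for all $\theta\in\Theta$, $J\le T/2$, $s\in[-R,R]^J$ and unit $u$, the mean of $\psi_{\theta,s,u}$ under $f_\theta(\cdot|x,a)$ is non-positive for every $x$ and $a$. This $K$ is used from now on.*

*(ii) Let $(X,A_0)\sim G_0$ have $J\le T/2$ types $\mathbf a=(a_1,\dots,a_J)$. Let $G$ be the law of $(X,A_0+\xi)$, where $\xi$ is any random variable with $E\xi^2=\delta<\infty$. Then*
$$
P_{\theta',G}\,\psi_{\theta,\mathbf a,u}=u'\Omega_\theta(\theta'-\theta)+O(|\theta'-\theta|^2+\delta)
$$
*uniformly in $\theta\in\Theta$, $\theta'$, $u$ and $\xi$. The matrices $\Omega_\theta$ are positive definite uniformly in $\theta\in\Theta$.*

This lemma gives the first half of the main result.

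**Theorem 4.** *(i) If Assumption 4 holds and $G_0$ has $J\le T/2$ types, then $\mathcal I(u)>0$ for every $u$.*

*(ii) If $J>T/2$, there are a model satisfying Assumption 4 with scalar $\theta$, a value $\theta_0$ and a $G_0$ with $J$ types for which $\mathcal I(1)=\mathcal I(-1)=0$.*

For the probit, the power in part (i) is due entirely to the inequalities.

**Proposition 1.** *Let $F=\Phi$ and $\theta_0\ne0$, and let $X$ have a Lebesgue density. For almost every $x$, the only $\psi$ with $\bar\psi(x,\cdot)\equiv0$ is $\psi=0$, so the classical information is zero for every $T$. If Assumption 1 holds and $S(X)$ almost surely has a finite accumulation point, then also $\mathcal I(u)=0$ for every $u$.*

### 4.2 A feasible test

Take $m=\lfloor n^{4/5}\rfloor$ and $\eta_n=n^{-2/3}$. Let $\mathbb P_m$ be the empirical measure of the first subsample.

1. Let $\hat J$ be the smallest $J\le T/2$ with $\min_{s\in[-R,R]^J}\mathbb P_m\chi_{\theta_0,s}\le m^{-1/4}$, or $\lfloor T/2\rfloor$ if there is none. Let $\hat s$ attain the minimum for $\hat J$, and put $\hat S(x)=\{\hat s_1,\dots,\hat s_{\hat J}\}$.
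2. Let $\tilde p(\cdot|x)$ be a universally consistent estimator of the conditional probabilities of $Y$, computed from the same subsample. A partitioning estimator will do (Györfi et al., 2002, Theorem 4.2).
3. Let $\hat\pi(x)$ minimise $|\tilde p(\cdot|x)-\sum_j\pi_jf_{\theta_0}(\cdot|x,\hat s_j)|$ over the simplex. Put
$$
\hat p=\sum_j\hat\pi_j(x)f_{\theta_0}(\cdot|x,\hat s_j),\qquad \hat d=\sum_j\hat\pi_j(x)\,u'\nabla_\theta f_{\theta_0}(\cdot|x,\hat s_j).
$$

**Proposition 2.** *Under Assumption 4 these estimators satisfy Assumption 2. They satisfy Assumption 3 at every $G_0$ with at most $T/2$ types.*

Combining this with Theorems 1–4 answers the questions of the introduction.

**Corollary 1.** *Under Assumption 4 the resulting test has asymptotic level $\alpha$ uniformly over all $G$. At every $G_0$ with at most $T/2$ types it attains the bound (3), which exceeds $\alpha$ for all $\tau>0$.*

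### 4.3 Confidence sets

A confidence set must also exclude distant values of $\theta$. For $q\in[-1,1]^{\mathcal Y}$ and a half-open box $B$ with rational corners, put
$$
\psi_{\theta,q,B}(y,x)=\mathbf 1\{x\in B\}\Big[q(y)-\sup_a\sum_{y'}q(y')f_\theta(y'|x,a)\Big].\tag{5}
$$
Let $\Psi_\theta$ consist of all the functions (4) and (5) for the given $\theta$.

Apart from the indicator of $B$, these functions are bounded and Lipschitz in a bounded Euclidean parameter, and boxes form a VC class. The class $\Psi=\bigcup_{\theta\in\Theta}\Psi_\theta$ therefore has polynomial uniform covering numbers. By Theorem 2.14.1 of van der Vaart and Wellner (1996), there is a constant $K_0$, depending on neither $n$ nor $P$, such that
$$
E\sup_{\psi\in\Psi}\sqrt n\,|(\mathbb P_n-P)\psi|\le K_0.\tag{6}
$$
Define
$$
\hat\Theta_n=\Big\{\theta\in\Theta:\ \sup_{\psi\in\Psi_\theta}\sqrt n\,\mathbb P_n\psi\le K_0/\alpha\Big\}.
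$$

**Theorem 5.** *Suppose that Assumption 4 holds.*

*(i) $P^n_{\theta,G}(\theta\in\hat\Theta_n)\ge1-\alpha$ for every $n$, $\theta\in\Theta$ and $G$.*

*(ii) If $G_0$ has at most $T/2$ types, there is a constant $C$ such that, for every $n$ and every $G$ and $\delta$ as in Lemma 2(ii),*
$$
E_{\theta_0,G}\sup_{\theta\in\hat\Theta_n}|\theta-\theta_0|\le C\,(n^{-1/2}+\delta),
$$
*where an empty supremum is zero.*

Exact discreteness is thus not needed for the parametric rate: it survives within-type standard deviations of order $n^{-1/4}$.

## 5 Conclusion

Zero information does not prevent valid root-$n$ inference when heterogeneity takes few values. In binary choice panels, two periods per type suffice for every smooth link, and no smaller number does. Under this condition a single test, valid in the unrestricted model, attains the one-sided power bound.

The optimality result concerns a given direction for the full vector $\theta$, and no optimal constant is claimed for the confidence set. For a particular link, such as the probit, the one-sided information may remain positive with more than $T/2$ types. I have not determined that link-specific threshold.

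## A Proofs of the main results

The positive constants $c$ and $C$ may change from line to line.

**Proof of Lemma 1.** The function $g=-\bar\psi(x,\cdot)$ is non-negative, and its Hessian has norm at most $M|\psi|$ for a constant $M$. Taylor's theorem gives
$$
g(a')+g(2a-a')\le2g(a)+M|\psi|\,|a'-a|^2 .
$$
Drop the non-negative term $g(2a-a')$. ∎

**Proof of Theorem 1.** Comparison with $\psi=0$ in (1) gives $c_1|\hat\psi(\cdot,x)|^2\le2|\hat\psi(\cdot,x)|\,|\hat d(\cdot|x)|$. Hence $\hat\psi$ is bounded by a constant.

Fix $G$ and condition on the first subsample. The $\hat\psi(W_i)$, $i>m$, are then i.i.d. and bounded, with mean $\mu\le0$ and some variance $\sigma^2$. Let $\kappa=N^{-1/6}$.

If $\sigma>\hat\sigma+\kappa/2$, then $\sigma^2-\hat\sigma^2>\kappa^2/4$. Since $E|\hat\sigma^2-\sigma^2|\le CN^{-1/2}$, this event has probability at most $CN^{-1/6}$. Outside it, rejection implies
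$$
\sqrt N(\hat\mu-\mu)>z_\alpha(\sigma+\kappa/2).
$$
If $\sigma\ge\kappa^2$, the Berry–Esseen theorem bounds the probability of this by $\alpha+C/(\sigma\sqrt N)\le\alpha+CN^{-1/6}$. If $\sigma<\kappa^2$, Chebyshev's inequality bounds it by $4\kappa^2/z_\alpha^2$. No constant depends on $G$. ∎

**Proof of Theorem 2.** By Assumption 1, uniformly in $(y,x)$,
$$
\frac{dP_{n,\tau,b}}{dP_0}=1+\frac{\tau\ell+\ell_b}{\sqrt n}+O(n^{-1}),\qquad
\ell_b=\frac1{p_0}\int\big(hf_{\theta_0}+v'\nabla_af_{\theta_0}\big)\,dG_0(a|x).\tag{7}
$$
Both scores are bounded and have mean zero.

Fix $x$ and work in $L_2(p_0(\cdot|x))$. Put $L_a=f_{\theta_0}(\cdot|x,a)/p_0(\cdot|x)$. A continuous non-positive function vanishes on $S(x)$ exactly when its $G_0(\cdot|x)$-integral is non-negative. Therefore
$$
\mathcal N(x)=\{\psi:\ \langle\psi,L_a\rangle\le0\text{ for all }a,\ \ \langle\psi,-1\rangle\le0\}.
$$
The residual from projecting onto a closed convex cone lies in the polar cone and is orthogonal to the projection. Thus $\ell-\psi^*$ lies in the closed convex cone generated by $-1$ and the $L_a$, and
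$$
P_0\psi^*\ell=\mathcal I(u),\qquad P_0\psi\ell\le P_0\psi\psi^*\quad\text{for bounded }\psi\text{ with }\psi(\cdot,x)\in\mathcal N(x).\tag{8}
$$

Both $\ell$ and $\psi^*$ have conditional mean zero. After centring, $\ell-\psi^*$ is therefore a limit of functions $\int(L_a-1)\,dw(a)$, where $w$ is a non-negative measure with finitely many rational atoms and rational masses.

Enumerate these measures, starting with $w=0$. For each $x$ let $w_k(x)$ be the one among the first $k$ which gives the best approximation, breaking ties by index. Put $g_k=\int(L_a-1)\,dw_k(x)(a)$. Each $g_k$ is bounded and measurable. By dominated convergence, $g_k\to\ell-\psi^*$ in $L_2(P_0)$.

Fix $k$, and let $|w_k(x)|$ denote total mass. Let $G_n'$ have the same $X$-marginal as $G_{n,b}$, and conditional law
$$
\Big(1-\frac{\tau|w_k(x)|}{\sqrt n}\Big)G_{n,b}(\cdot|x)+\frac{\tau\,w_k(x)}{\sqrt n}.
$$
This is a probability measure for large $n$. The null law $Q_n=P_{\theta_0,G_n'}$ satisfies (7) with $g_k$ in place of $\ell$.

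Expanding the logarithm and applying the central limit theorem shows that, under $Q_n^n$, $\log(dP^n_{n,\tau,b}/dQ_n^n)$ converges in law to a normal variable with mean $-\omega^2/2$ and variance $\omega^2$. Here $\omega=\tau\|\ell-g_k\|_{L_2(P_0)}$. Since $\limsup_n Q_n^n\varphi_n\le\alpha$, the Neyman–Pearson lemma bounds the limiting power by $1-\Phi(z_\alpha-\omega)$. Let $k\to\infty$. ∎

**Proof of Theorem 3.** Work first under $P_0$. Both $\hat\psi$ and $\psi^*$ are bounded by a constant. Every $a\in S(x)$ is within $\rho_n$ of a point of $\hat S(x)$, so Lemma 1 and the constraint in (1) give
$$
\Big|\sum_y\hat\psi(y,x)f_{\theta_0}(y|x,a)\Big|\le2\eta_n+C\rho_n^2,\qquad a\in S(x).\tag{9}
$$
Hence $\sqrt n\,P_0\hat\psi\to0$ in probability.

Conversely, the conditional mean of $\psi^*$ vanishes on $S(x)$, so by Lemma 1 it is at least $-C\rho_n^2$ on $\hat S(x)$. Thus $\psi^*(\cdot,x)$ is feasible in (1) whenever $C\rho_n^2\le\eta_n$.

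Every subsequence has a further subsequence along which, almost surely, $\rho_n^2/\eta_n\to0$ and $(\hat p,\hat d)\to(p_0,d_0)$ for almost every $x$. For such an $x$, let $\psi$ be a limit point of $\hat\psi(\cdot,x)$. By (9), $\psi\in\mathcal N(x)$. Since $\psi^*$ is eventually feasible,
$$
\sum_y(2\psi d_0-\psi^2p_0)\ge\sum_y\big(2\psi^*d_0-(\psi^*)^2p_0\big).
$$
The projection $\psi^*$ is the unique maximiser of this objective on $\mathcal N(x)$, so $\psi=\psi^*$. By bounded convergence, $P_0(\hat\psi-\psi^*)^2\to0$ in probability.

Given the first subsample, $N^{-1/2}\sum_{i>m}(\hat\psi-\psi^*)(W_i)$ therefore has mean and variance tending to zero in probability. As $m/n\to0$,
$$
\sqrt N\hat\mu=\frac1{\sqrt n}\sum_{i=1}^n\psi^*(W_i)+o_{P_0}(1),\qquad\hat\sigma^2=\mathcal I(u)+o_{P_0}(1).
$$
By (7) the laws $P^n_{n,\tau,b}$ are contiguous to $P_0^n$. Le Cam's third lemma (van der Vaart, 1998, Example 6.7) shows that under them $\sqrt N\hat\mu$ is asymptotically normal, with mean $P_0\psi^*(\tau\ell+\ell_b)$ and variance $\mathcal I(u)$.

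The conditional mean of $\psi^*$ attains its maximum, zero, at each $a\in S(x)$. Both it and its gradient in $a$ vanish there, so $P_0\psi^*\ell_b=0$. By (8) the limiting mean is $\tau\mathcal I(u)$, and the result follows. ∎

**Proof of Lemma 2.** Outcomes in different periods are conditionally independent, so conditional means of the products in (4) factorise.

(i) Under $f_\theta(\cdot|x,a)$ the mean of $r_j$ is
$$
\bar r_j(a,s_j)=\prod_{t\in\{2j-1,2j\}}\big[F(x_t'\theta+a)-F(x_t'\theta+s_j)\big]\ \ge\ c\min\{(a-s_j)^2,1\}.\tag{10}
$$
The inequality holds because $F$ is increasing and $F'$ is bounded away from zero on compact sets.

Let $\beta(a)$ be the mean of the bracket in (4). It is bounded, has a bounded second derivative, and satisfies $\beta(s_1)=\beta'(s_1)=0$. Hence
$$
|u'(x_1-x_2)\beta(a)|\le C\min\{(a-s_1)^2,1\}\le K\bar r_1(a,s_1)
$$
for a suitable $K$. The mean of (4) is $[u'(x_1-x_2)\beta-K\bar r_1]\prod_{j\ge2}\bar r_j$, which is non-positive.

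(ii) Put $\Delta=|\theta'-\theta|$ and condition on $(X,A_0,\xi)$. If $A_0=a_j$, the mean of $e_t(\theta,a_j)$ under $\theta'$ is $O(\Delta+|\xi|)$, and equals
$$
F'(X_t'\theta+a_j)\,[X_t'(\theta'-\theta)+\xi]+O(\Delta^2+\xi^2).
$$
In particular $r_j$ has mean $O(\Delta^2+\xi^2)$. All the other factors are bounded. So $\chi_{\theta,\mathbf a}$ has mean $O(\Delta^2+\xi^2)$, as does the first term of (4) if $j\ge2$.

If $j=1$, then $\xi$ cancels to first order in the bracket, whose mean is $(X_1-X_2)'(\theta'-\theta)+O(\Delta^2+\xi^2)$. The mean of $\prod_{j\ge2}r_j$ is bounded and equals $\lambda_\theta(X)+O(\Delta+|\xi|)$, where $\lambda_\theta=\prod_{j\ge2}\bar r_j(a_1,a_j)\ge c$.

Taking expectations gives the expansion with
$$
\Omega_\theta=E\big[\pi_1(X)\lambda_\theta(X)(X_1-X_2)(X_1-X_2)'\big].
$$
By Definition 1 this matrix is positive definite uniformly in $\theta$. ∎

**Proof of Theorem 4.** (i) Let $\psi=\psi_{\theta_0,\mathbf a,u}$. By Lemma 2(i), $\psi(\cdot,x)\in\mathcal C(x)$. Its conditional mean vanishes at each $a_j$, so $\psi(\cdot,x)\in\mathcal N(x)$.

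Apply Lemma 2(ii) with $\xi=0$, $\theta=\theta_0$ and $\theta'=\theta_0+tu$, and let $t\to0$. This gives $P_0\psi\ell=u'\Omega_{\theta_0}u>0$. By (8), $\psi^*\ne0$.

(ii) Let $\nu$ be a probability measure with $J$ atoms in $(0,1)$. Its first $T$ moments form an interior point of the convex hull of $\{(z,\dots,z^T):0<z<1\}$. Otherwise a supporting hyperplane would give a non-zero polynomial of degree at most $T$ which is non-negative on $(0,1)$ and vanishes at the atoms. Such a polynomial has at least $2J>T$ zeros, counted with multiplicity, which is impossible.

An interior point of a convex hull is interior to the hull of finitely many of the points, and remains so when they are moved slightly. It is a convex combination of all of these points with positive weights. Hence for each $\sigma\in\{-1,1\}^T$ there is a probability measure $\nu_\sigma$ with the same first $T$ moments as $\nu$, whose support $Z_\sigma\subset(0,1)$ is finite and has at least $T+1$ points. The sets $Z_\sigma$ can be chosen disjoint from each other and from the support of $\nu$.

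Choose smooth functions $\zeta_t$ with compact support in $(0,1)$, equal to $\sigma_t$ on each $Z_\sigma$ and to zero on the support of $\nu$. For small $\epsilon>0$ define
$$
F(z)=\frac{z+\epsilon\sum_{t=1}^T\zeta_t(z-2t)}{2T+2},\qquad1\le z\le2T+1 .
$$
This function has a positive derivative and values in $(0,1)$, so it extends to a distribution function satisfying Assumption 4. Let $\theta_0=1$, $X_t=2t$ and $A\sim\nu$.

Take $\psi\in\mathcal N(x)$. Its conditional mean is a polynomial in the $T$ success probabilities which is affine in each. So for $a\in[0,1]$,
$$
\bar\psi(x,a)=Q\big(a+\epsilon\zeta_1(a),\dots,a+\epsilon\zeta_T(a)\big),
$$
where $Q$ is affine in each argument, and $Q=0$ only if $\psi=0$.

Put $Q_\sigma(z)=Q(z+\epsilon\sigma_1,\dots,z+\epsilon\sigma_T)$. This is a polynomial of degree at most $T$, and its average over $\sigma$ is $Q(z,\dots,z)$. Therefore
$$
2^{-T}\sum_\sigma\int Q_\sigma\,d\nu_\sigma=2^{-T}\sum_\sigma\int Q_\sigma\,d\nu=\int\bar\psi\,d\nu=0 .
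$$
On $Z_\sigma$ one has $Q_\sigma=\bar\psi\le0$. So $Q_\sigma$ vanishes on $Z_\sigma$, and hence identically. In particular $Q(\epsilon\sigma)=0$ for all $\sigma$, which forces $Q=0$. Thus $\mathcal N(x)=\{0\}$ and $\mathcal I(\pm1)=0$. ∎

**Proof of Proposition 1.** Write $\psi(y)=\sum_Dc_D\prod_{t\in D}y_t$, the sum being over $D\subset\{1,\dots,T\}$. Then $\bar\psi=\sum_Dc_D\Phi_D$, where $\Phi_D(a)=\prod_{t\in D}\Phi(x_t'\theta_0+a)$. As $a\to-\infty$,
$$
\log\Phi_D(a)=-|D|a^2/2-a\sum_{t\in D}x_t'\theta_0+O(\log|a|).
$$
For almost every $x$ the sums $\sum_{t\in D}x_t'\theta_0$ are distinct. The ratio of any two of the $\Phi_D$ then tends to $0$ or $\infty$, so they are linearly independent. This proves the first claim.

The function $\bar\psi(x,\cdot)$ is real analytic. If it vanishes on a set with a finite accumulation point, it vanishes identically. Under the further hypothesis, therefore, $\mathcal N(x)=\{0\}$ for almost every $x$. ∎

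**Proof of Proposition 2.** Assumption 2 holds because $x$ and the $\hat s_j$ are bounded and $\hat\pi$ lies in the simplex. Now let $G_0$ have $J$ types, and write $\chi_s=\chi_{\theta_0,s}$.

Both $\chi_s$ and $\nabla_s\chi_s$ are bounded and Lipschitz in $s$. The maximal inequality used in (6) gives, for each length of $s$,
$$
\sup_s|(\mathbb P_m-P_0)\chi_s|+\sup_s|(\mathbb P_m-P_0)\nabla_s\chi_s|=O_{P_0}(m^{-1/2}).\tag{11}
$$
By (10),
$$
P_0\chi_s\ge c\sum_{k=1}^J\prod_j\min\{(a_k-s_j)^2,1\}.\tag{12}
$$

If $s$ has fewer than $J$ entries, the distance from some $a_k$ to every entry is at least half the smallest gap between types. The right side of (12) is then bounded away from zero. On the other hand, $P_0\chi_{\mathbf a'}=0$ for every permutation $\mathbf a'$ of $\mathbf a$. By (11), $\hat J=J$ with probability tending to one, and $P_0\chi_{\hat s}\to0$ in probability.

By (12), the distance from $\hat s$ to the nearest permutation $\mathbf a'$ tends to zero in probability, and $P_0\chi_s\ge c|s-\mathbf a'|^2$ near $\mathbf a'$. As $\mathbb P_m\chi_{\hat s}\le\mathbb P_m\chi_{\mathbf a'}$, (11) gives, with probability tending to one,
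$$
c|\hat s-\mathbf a'|^2\le(P_0-\mathbb P_m)(\chi_{\hat s}-\chi_{\mathbf a'})\le|\hat s-\mathbf a'|\,O_{P_0}(m^{-1/2}).
$$
Hence $\rho_n^2=O_{P_0}(n^{-4/5})=o_{P_0}(\eta_n)$, which is Assumption 3(i).

The vectors $f_{\theta_0}(\cdot|x,a_j)$, $j\le J$, are linearly independent. Indeed, $\prod_{l\le J,\,l\ne j}e_l(\theta_0,a_l)$ has a non-zero conditional mean at $a_j$ and mean zero at the other types.

Every subsequence has a further subsequence along which, almost surely and after relabelling, $\hat s\to\mathbf a$ and $\tilde p(\cdot|x)\to p_0(\cdot|x)$ for almost every $x$. The fit of $\hat\pi(x)$ is at least as good as that of $\pi(x)$, so every limit point of $\hat\pi(x)$ reproduces $p_0(\cdot|x)$. By linear independence it equals $\pi(x)$. Bounded convergence gives Assumption 3(ii). ∎

**Proof of Theorem 5.** (i) Every $\psi\in\Psi_\theta$ satisfies $P_{\theta,G}\psi\le0$. Apply (6) and Markov's inequality.

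(ii) The proof has three steps.

*Identification.* Let $H(\theta)=\sup_{q,B}P_0\psi_{\theta,q,B}$, which is continuous and non-negative. Suppose that $H(\theta)=0$. Then for almost every $x$ and every rational $q$,
$$
\sum_yq(y)p_0(y|x)\le\sup_a\sum_yq(y)f_\theta(y|x,a).
$$
By separation, $p_0(\cdot|x)$ lies in the closed convex hull of the vectors $f_\theta(\cdot|x,a)$. So $p_0(\cdot|x)=\int f_\theta(\cdot|x,a)\,d\nu(a)$ for a probability measure $\nu$ on $[-\infty,\infty]$.

Fix such an $x$, with all $\pi_j(x)>0$, and put $\Delta_t=x_t'(\theta_0-\theta)$. Choose any $2J$ distinct periods $t_1,\dots,t_J,t_1',\dots,t_J'$, and let $s_j=a_j+\Delta_{t_j}$. Consider the statistic
$$
\prod_{j=1}^Je_{t_j}(\theta,s_j)\,e_{t_j'}(\theta,s_j).
$$
It has mean zero under each $f_{\theta_0}(\cdot|x,a_j)$, because $e_{t_j}(\theta,s_j)=e_{t_j}(\theta_0,a_j)$. Under $f_\theta(\cdot|x,a)$ its mean is zero if $a\in\{s_1,\dots,s_J\}$ and positive otherwise. Hence $\nu$ is supported on $\{s_1,\dots,s_J\}$.

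The same argument with the two representations exchanged shows that $\nu$ has at least $J$ atoms. Its atoms are therefore exactly the $s_j$, so $\sum_j\Delta_{t_j}$ does not depend on the choice of periods. As $T>J$, all the $\Delta_t$ are equal. Thus $(X_1-X_2)'(\theta_0-\theta)=0$ almost surely, and $\theta=\theta_0$.

*Growth.* Let $P=P_{\theta_0,G}$, take $\theta\ne\theta_0$, and put $\Delta=|\theta_0-\theta|$. Lemma 2(ii), with $\theta'=\theta_0$ and $u=(\theta_0-\theta)/\Delta$, gives
$$
\sup_{\psi\in\Psi_\theta}P\psi\ge c\Delta-C(\Delta^2+\delta).
$$
For some $\Delta_0>0$ this is at least $c\Delta/2-C\delta$ whenever $\Delta\le\Delta_0$.

On the compact set $\{\theta\in\Theta:\Delta\ge\Delta_0\}$, the first step shows that $H\ge H_0$ for some $H_0>0$. Also $|P\psi-P_0\psi|\le CE|\xi|\le C\sqrt\delta$ for all $\psi\in\Psi$, and $C\sqrt\delta\le H_0/2+C^2\delta/(2H_0)$. Since $\Theta$ is bounded, the two cases combine to give
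$$
\sup_{\psi\in\Psi_\theta}P\psi\ge c|\theta-\theta_0|-C\delta,\qquad\theta\in\Theta .
$$

*Conclusion.* Every $\theta\in\hat\Theta_n$ therefore satisfies
$$
c|\theta-\theta_0|\le C\delta+\frac{K_0}{\alpha\sqrt n}+\sup_{\psi\in\Psi}|(\mathbb P_n-P)\psi| .
$$
Take the supremum over $\hat\Theta_n$, then expectations, and apply (6). ∎
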